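\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\allowdisplaybreaks

\begin{document}

\title{The Optimal Overhead of Magic State Distillation\\ in Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wills, Hsieh, and Yamasaki showed that magic states can be distilled with constant overhead, and asked for the optimal overhead and for protocols that attain it. This paper answers the question for the cubic phase state in the limit of large qudit dimension $q$ and weak depolarizing noise $\e$: two inputs per output are necessary and sufficient. The main result is a converse. No stabilizer protocol, however adaptive and however small its acceptance probability, distills at a rate above $1/2+O(\ln(2/\e)/\ln q)$. The proof combines a decomposition of the measured stabilizer group into dense and sparse parts with a minimum modulus estimate for the acceptance probability. Protocols built on algebraic geometry codes meet the bound. As $q\to\infty$, the optimal rate with postselection tends to $1/2$ for every $\e\in(0,1)$, and the optimal rate without postselection lies between $(1-3\e)/2$ and $(1-\e)/2$. For short blocks over large prime fields, the smallest number of inputs with which any stabilizer protocol can produce $k$ outputs and detect $t$ errors is shown to be exactly $2k+3t-1$.
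\end{abstract}

\section{Introduction}

Magic state distillation~\cite{BK} turns many noisy copies of a nonstabilizer state into fewer clean ones by stabilizer operations, and it supplies the non-Clifford gates in many schemes for fault-tolerant quantum computation. Its basic figure of merit is the rate, the number of outputs per input as the output error tends to zero, or equivalently its reciprocal, the overhead. In the parallel problem for entanglement, the hashing protocol~\cite{BDSW} loses only the entropy of the noise, so that slightly noisy states are purified at a rate close to one. For magic states, it was long unknown whether the rate is even positive~\cite{Veitch}.

Progress came from codes with a multiplicative structure. Bravyi and Haah~\cite{BH} introduced triorthogonal codes, Hastings and Haah~\cite{HH} obtained sublogarithmic overhead from Reed--Muller codes, and Krishna and Tillich~\cite{KT} used Reed--Solomon codes to distill the cubic phase state of a large qudit (see also~\cite{CAB}). Wills, Hsieh, and Yamasaki~\cite{WHY} then reached a positive rate with algebraic geometry codes. Related codes were found independently in~\cite{GG,Nguyen}, and a construction for large alphabets was given recently by Prakash~\cite{Prakash}. With positivity established, \cite[Open Question~4]{WHY} asks for the optimal overhead and for an asymptotically optimal family of protocols. The same problem is posed in~\cite{KJ}.

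The available converses for the rate are of two kinds. Those of the first kind hold for all stabilizer protocols and rest on magic monotones, majorization, or entropy~\cite{Veitch,WWS,Seddon,KJ,Li}. They compare the resource content of the input with that of the output, and so they leave room for rates close to one when the noise is weak. Those of the second kind are much stronger, but they concern particular codes. Nezami and Haah~\cite{NH} proved that a binary triorthogonal code of distance at least two has rate at most $1/2$, and Prakash~\cite{Prakash} proved a Singleton bound for codes with transversal non-Clifford gates. These arguments use the orthogonality relations that define the codes, which a general protocol need not satisfy. Limitations of general protocols at finite size have also been studied, in terms of the target error by Fang and Liu~\cite{FL} and, for qubits, in terms of the distance by Balada Gaggioli and Mare\v{c}ek~\cite{BGM}. It has thus remained conceivable that the loss of one half is an artifact of triorthogonality, and that some analog of hashing avoids it.

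We show that in large dimension the loss is unavoidable. For the cubic phase state of dimension $q$ under depolarizing noise of strength $\e$, every stabilizer protocol with vanishing error has rate at most
\begin{equation}
\label{eq:intro}
\frac12+\frac{\ln(1350/\e^2)}{\ln q},
\end{equation}
whenever this number is less than one. The bound allows adaptivity and arbitrary postselection, and it requires only the average error per output to vanish. It is matched by algebraic geometry codes as $q\to\infty$, for every $\e$ if postselection is allowed and in the limit of weak noise if it is not. To our knowledge, no converse for general stabilizer protocols was previously known to match a positive achievable rate for noisy states of full rank, even in a limit. The converses are the contribution of this paper. The protocols follow~\cite{KT,WHY,Prakash}, and we include their analysis to obtain the constants that we need. Our bounds are meant for large $q$ and give no information about single-qubit magic states.

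Section~\ref{sec:model} fixes the model, and Section~\ref{sec:examples} shows by two examples where the number $1/2$ comes from. Section~\ref{sec:converse} proves a converse for every state with small Pauli expectations. Section~\ref{sec:cubic} specializes it to the cubic phase state and supplies the matching protocols. Section~\ref{sec:short} gives the exact result for short blocks, and Section~\ref{sec:conc} lists what remains open.

We write $[1:n]=\{1,2,\ldots,n\}$. Logarithms and entropies are in natural units. The operator norm is $\|\cdot\|$, the identity operator is $I$, and the von Neumann entropy is $H(\cdot)$. For a unit vector $\ket\psi$, we write $\psi=\ket\psi\bra\psi$. For $\Ac\subseteq[1:n]$, the state $\rho^{\otimes\Ac}$ has one copy of $\rho$ at each position in $\Ac$. The Hamming weight is $\wt(\cdot)$, and $\Cc^\perp$ is the dual of a linear code $\Cc$. Constants implied by $O(\cdot)$ are absolute.

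\section{Stabilizer Protocols}
\label{sec:model}

Let $q$ be a power of a prime $p$, and let $\chi(x)=\exp(2\pi i\,\mathrm{Tr}_{\Fq/\mathbb{F}_p}(x)/p)$. A \emph{qudit} has the basis $\ket x$, $x\in\Fq$, on which $X^a\ket x=\ket{x+a}$ and $Z^b\ket x=\chi(bx)\ket x$. A \emph{Pauli operator} on $n$ qudits is a phase times $\bigotimes_iX^{a_i}Z^{b_i}$. Its \emph{support} is the set of $i$ with $(a_i,b_i)\ne(0,0)$, and it is \emph{nontrivial} if the support is nonempty. A \emph{stabilizer group} $S$ is an abelian group of Pauli operators that contains no scalar other than $I$. We do not assume that it is $\Fq$-linear. The associated \emph{stabilizer projector}
\[
\Pi=\frac1{|S|}\sum_{s\in S}s
\]
has rank $q^n/|S|$. For $\Ac\subseteq[1:n]$, let $S_\Ac$ be the subgroup of elements supported in $\Ac$, and let $\Pi_\Ac$ be its projector, regarded as an operator on the qudits in $\Ac$.

An $(n,k)$ \emph{stabilizer protocol} acts on $n$ input qudits by preparing stabilizer states, applying Clifford unitaries, measuring Pauli operators, and discarding subsystems. Every step may depend on earlier outcomes and on classical randomness. At the end, the protocol either rejects, or accepts and returns $k$ qudits. The accepting part is a map $\Lambda(\cdot)=\sum_KK(\cdot)K^\dagger$ with one operator $K$ for each accepting history, where discarding is recorded as a measurement in the computational basis. The only property of $\Lambda$ that we use is that each nonzero $K$ satisfies
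\begin{equation}
\label{eq:kraus}
K^\dagger K=c\,\Pi\quad\text{and}\quad KK^\dagger=c\,\Pi'
\end{equation}
for some $c>0$ and some stabilizer projectors $\Pi$ on the input and $\Pi'$ on the output. This is standard (cf.~\cite{CB}). Indeed, each step of a history maps a stabilizer state to a multiple of a stabilizer state, so the Choi vector of $K$ is such a multiple. Its two marginals are $KK^\dagger$ and the transpose of $K^\dagger K$, and marginals of stabilizer states are proportional to stabilizer projectors. For the same reason, our converses apply to the completely stabilizer-preserving channels of~\cite{SC}.

Given a target $\ket\psi$ and $\e\in(0,1)$, the input is $\rho_\e^{\otimes n}$, where
\[
\rho_\e=(1-\e)\psi+\e I/q.
\]
We assume that the acceptance probability $\tr\Lambda(\rho_\e^{\otimes n})$ is positive. If $\sigma_1,\ldots,\sigma_k$ are the marginals of the output conditioned on acceptance, the \emph{error per output} is
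\[
\eta=1-\frac1k\sum_{j=1}^k\bra\psi\sigma_j\ket\psi.
\]
A rate $R$ is \emph{achievable with postselection} if there is a sequence of $(n,k)$ protocols with $n\to\infty$, $\liminf k/n\ge R$, and $\eta\to0$. It is \emph{achievable} if, in addition, the protocols always accept.

Our main target is the \emph{cubic phase state}
\[
\ket M=\frac1{\sqrt q}\sum_{x\in\Fq}\chi(x^3)\ket x.
\]
Whenever this state is discussed, $q$ is odd and $q\equiv2\pmod 3$. Then $p\ge5$ and every element of $\Fq$ has a unique cube root. For the target $\ket M$, we denote by $D(q,\e)$ the supremum of the achievable rates, and by $D^+(q,\e)\ge D(q,\e)$ the supremum of the rates achievable with postselection. The vectors $Z^b\ket M$, $b\in\Fq$, form an orthonormal basis. Hence the input can be described as $Z^e\ket M^{\otimes n}$, where each position falls in a random set $\Jc$ independently with probability $\e$, and $e\in\Fq^n$ is uniform among the vectors supported in $\Jc$.

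The protocols in this paper come from the following variant of triorthogonal codes~\cite{BH,KT}. An $(n,k,t)$ \emph{cubic code} consists of a linear code $\Cc\subseteq\Fq^n$ and a linear surjection $L:\Cc\to\Fq^k$, with kernel $\Cc_0$, such that
\begin{equation}
\label{eq:cubic}
\sum_{i=1}^nx_i^3=\sum_{j=1}^k(Lx)_j^3,\quad x\in\Cc,
\end{equation}
and $\Cc_0^\perp$ has no nonzero word of weight at most $t$.

\begin{proposition}
\label{prop:protocol}
For every $(n,k,t)$ cubic code, there are a linear map $\varphi:\Fq^n\to\Fq^k$ and a stabilizer protocol that, on input $Z^e\ket M^{\otimes n}$, reports the syndrome $e+\Cc_0^\perp$ and returns $Z^{\varphi(e)}\ket M^{\otimes k}$.
\end{proposition}

\begin{IEEEproof}
Measuring $Z^h$, $h\in\Cc^\perp$, projects the input onto a known coset $v+\Cc$. Apply $X^{-v}$ and then the diagonal Clifford unitary with entries $\chi(-3\sum_i(v_ix_i^2+v_i^2x_i))$. Up to a scalar, the state becomes $\sum_{x\in\Cc}\chi(\sum_ix_i^3+e\cdot x)\ket x$. Fix a linear right inverse $L'$ of $L$, and write $x=L'y+w$ with $y\in\Fq^k$ and $w\in\Cc_0$. By~\eqref{eq:cubic}, a linear change of coordinates turns the state into
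\[
\sum_{y\in\Fq^k}\chi\Big(\sum_jy_j^3+e\cdot L'y\Big)\ket y\;\otimes\sum_{w\in\Cc_0}\chi(e\cdot w)\ket w .
\]
The first factor is the stated output. Measuring the second factor in the Fourier basis reveals the syndrome.
\end{IEEEproof}

\section{Motivating Examples}
\label{sec:examples}

The first example shows that two inputs per output suffice to detect errors.

\begin{example}[Reed--Solomon protocol, cf.~\cite{KT}]
\label{ex:rs}
Let $k,t\ge1$ and $n=2k+3t-1$, and choose $N=n+k\le q$ distinct points $\beta_1,\ldots,\beta_N\in\Fq$. With $c_i=\prod_{j\ne i}(\beta_i-\beta_j)^{-1}$, we have $\sum_ic_ih(\beta_i)=0$ for every polynomial $h$ of degree at most $N-2=3(k+t-1)$. For each polynomial $f$ of degree at most $k+t-1$, put
\[
x=\big(c_i^{1/3}f(\beta_i)\big)_{i=1}^{n},\qquad Lx=\big(-c_i^{1/3}f(\beta_i)\big)_{i=n+1}^{N}.
\]
Taking $h=f^3$ gives~\eqref{eq:cubic}. Since any $k+t$ values of $f$ can be prescribed, $L$ is surjective and $\Cc_0$ projects onto any $t$ coordinates. This is therefore an $(n,k,t)$ cubic code. The protocol that accepts only the zero syndrome returns $\ket M^{\otimes k}$ on a clean input and rejects every error of weight between $1$ and $t$.
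\end{example}

The second example suggests that a protocol cannot learn about errors at a lower price. For $a\ne0$, the expectation $\bra MX^aZ^b\ket M$ is $1/q$ times a quadratic Gauss sum, and for $a=0\ne b$ it vanishes. Thus
\begin{equation}
\label{eq:gauss}
|\bra MP\ket M|\le q^{-1/2}\quad\text{for every nontrivial Pauli operator }P,
\end{equation}
with equality when $a\ne0$.

\begin{example}[A single measurement]
\label{ex:single}
Let $S=\{X^a\otimes X^{-a}:a\in\Fq\}$. On two clean inputs, the projection $\Pi$ succeeds with probability $(2-1/q)/q$. If either input is replaced by $I/q$, the probability is $1/q$. Hence one $q$-ary measurement on two qudits carries noticeable evidence about errors. Suppose instead that the $q-1$ nontrivial elements of a group of order $q$ each have a support of size $w\ge3$. By~\eqref{eq:gauss}, the probability is then within a factor $1\pm q^{1-w/2}$ of $1/q$, whether or not there is an error.
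\end{example}

A protocol with $k$ outputs can spend only $n-k$ such measurements. If each of them checks at most two qudits, then $n\le2(n-k)$. This count is not yet a proof. A stabilizer group has exponentially many elements, so exponentially small expectations may add up. They may also cancel, and postselection on an unlikely outcome could then magnify a weak effect. The next section deals with both difficulties.

\section{A Converse for States with Small Pauli Expectations}
\label{sec:converse}

By~\eqref{eq:kraus}, the output of one history on input $\rho^{\otimes n}$ has the same nonzero spectrum as $\Pi\rho^{\otimes n}\Pi/\tr(\Pi\rho^{\otimes n})$. We will show that this state is far from pure unless $S$ is large. We bound the numerator and the denominator in turn and then put the two bounds together.

Until the statement of Theorem~\ref{thm:converse}, $\rho$ is any state of one qudit, and $\e\in(0,1)$ and $\theta>0$ are numbers such that
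\begin{equation}
\label{eq:assume}
\rho\ge\e I/q,\qquad|\tr(\rho P)|\le\theta,\qquad\|\sqrt\rho\,P\sqrt\rho\,\|\le\theta
\end{equation}
for every nontrivial Pauli operator $P$. We fix a stabilizer group $S$ on $n$ qudits and a parameter $\mu\in(0,1)$, and we write $\kappa=\theta/\mu$.

\subsection{Dense Coordinates}

Choose $\Ac\subseteq[1:n]$ to maximize $|S_\Ac|\mu^{|\Ac|}$. Let $\Fc$ be its complement, and let $m=|\Fc|$. Each coset $u$ in $\Uc=S/S_\Ac$ restricts to a Pauli operator on $\Fc$, up to a phase, and distinct cosets have distinct restrictions. Let $\wt(u)$ be the size of the support of this restriction. Setting aside dense subcodes in order to control a weight enumerator is an idea familiar from code sparsification~\cite{KPS}. We need only the following simple form of it.

\begin{lemma}
\label{lem:dense}
We have
\begin{equation}
\label{eq:m}
m\ge n-\frac{\ln|S|}{\ln(1/\mu)},
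\end{equation}
and, for every $z\ge0$,
\begin{equation}
\label{eq:enum}
\sum_{u\in\Uc}z^{\wt(u)}\le(1+z/\mu)^m.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Comparing $\Ac$ with the empty set gives $|S|\ge|S_\Ac|\ge\mu^{-|\Ac|}$, which is~\eqref{eq:m}. For $\Tc\subseteq\Fc$, the number of cosets supported in $\Tc$ is $|S_{\Ac\cup\Tc}|/|S_\Ac|$, and this is at most $\mu^{-|\Tc|}$ by the choice of $\Ac$. Grouping the cosets by their supports bounds the sum in~\eqref{eq:enum} by $\sum_{\Tc\subseteq\Fc}(z/\mu)^{|\Tc|}$.
\end{IEEEproof}

Choose a representative $G_u\otimes P_u$ of each coset, with the identity representing $S_\Ac$. Here $G_u$ is a unitary on $\Ac$, and $P_u=\bigotimes_{i\in\Fc}P_{u,i}$, where each $P_{u,i}$ has the form $X^aZ^b$. Since $S$ is abelian, $G_u$ commutes with $\Pi_\Ac$, and
\begin{equation}
\label{eq:decomp}
\Pi=\frac1{|\Uc|}\sum_{u\in\Uc}(\Pi_\Ac G_u\Pi_\Ac)\otimes P_u .
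\end{equation}
Both of our bounds are expressed in terms of the positive number
\[
\pi_0=\frac{\tr(\Pi_\Ac\rho^{\otimes\Ac})}{|\Uc|},
\]
which is the probability of $\Pi$ when the inputs in $\Fc$ are replaced by $I/q$. It contains everything that happens on $\Ac$, and it will cancel.

\begin{proposition}
\label{prop:num}
$\|\Pi\rho^{\otimes n}\Pi\|\le\pi_0\,(\|\rho\|+\kappa)^m$.
\end{proposition}

\begin{IEEEproof}
The left side equals $\|\sqrt\rho^{\,\otimes n}\,\Pi\sqrt\rho^{\,\otimes n}\|$, into which we substitute~\eqref{eq:decomp}. Let $B=\Pi_\Ac\sqrt\rho^{\,\otimes\Ac}$. In the term indexed by $u$, the factor on $\Ac$ has norm
\[
\|B^\dagger G_uB\|\le\|B\|^2\le\tr(B^\dagger B)=\tr(\Pi_\Ac\rho^{\otimes\Ac}).
\]
By~\eqref{eq:assume}, the factor on $\Fc$ has norm at most $\|\rho\|^{m-\wt(u)}\theta^{\wt(u)}$. The triangle inequality and~\eqref{eq:enum} with $z=\theta/\|\rho\|$ finish the proof.
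\end{IEEEproof}

\subsection{The Acceptance Probability}

The triangle inequality gives no useful lower bound on $\tr(\Pi\rho^{\otimes n})$, because the moduli of the terms in~\eqref{eq:decomp} can add up to exponentially more than $\pi_0$. We instead vary the noise on $\Fc$. The probability then becomes a slowly growing polynomial, which cannot be very small on a whole interval, and the full rank of $\rho$ lets us compare nearby points of that interval.

\begin{proposition}
\label{prop:den}
For every $\Delta\in(0,1)$,
\[
\tr(\Pi\rho^{\otimes n})\ge\pi_0\exp\Big(-m\Big(\frac\Delta\e+11\kappa\ln\frac{17}\Delta\Big)\Big).
\]
\end{proposition}

\begin{IEEEproof}
For $z\in\mathbb C$, let $\rho(z)=z\rho+(1-z)I/q$ and
\[
f(z)=\frac1{\pi_0}\tr\big(\Pi\,(\rho^{\otimes\Ac}\otimes\rho(z)^{\otimes\Fc})\big).
\]
Nontrivial Pauli operators are traceless, so~\eqref{eq:decomp} gives
\[
f(z)=\sum_{u\in\Uc}\frac{\tr(G_u\Pi_\Ac\rho^{\otimes\Ac}\Pi_\Ac)}{\tr(\Pi_\Ac\rho^{\otimes\Ac})}\;z^{\wt(u)}\prod_{i\in\Fc}\tr(\rho P_{u,i}).
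\]
Each fraction has modulus at most one. Hence $f$ is a polynomial with $f(0)=1$, and by~\eqref{eq:assume} and~\eqref{eq:enum},
\[
|f(z)|\le(1+\kappa|z|)^m\le e^{\kappa m|z|}.
\]
Also, $f\ge0$ on $[0,1]$. By Claim~\ref{claim:modulus} in Appendix~A, there is a $z\in[1-\Delta,1]$ with $f(z)\ge(\Delta/17)^{11\kappa m}$. For this $z$, the assumption $I/q\le\rho/\e$ gives $0\le\rho(z)\le(1+\Delta/\e)\rho$. Therefore $\pi_0f(z)\le e^{m\Delta/\e}\tr(\Pi\rho^{\otimes n})$.
\end{IEEEproof}

\subsection{Combination}

Dividing the two bounds eliminates $\pi_0$ and shows that each position outside $\Ac$ adds to the entropy of the output.

\begin{proposition}
\label{prop:purity}
Suppose that~\eqref{eq:assume} holds with $\theta<\e^2/450$. Then every stabilizer group $S$ on $n$ qudits satisfies
\[
\frac{\|\Pi\rho^{\otimes n}\Pi\|}{\tr(\Pi\rho^{\otimes n})}\le\exp\left(-\frac\e4\left(n-\frac{\ln|S|}{\ln\big(\e^2/(450\theta)\big)}\right)\right).
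\]
\end{proposition}

\begin{IEEEproof}
Take $\mu=450\theta/\e^2$, so that $\kappa=\e^2/450$, and take $\Delta=\e^2/8$. Since $\rho\ge\e I/q$, we have $\|\rho\|\le1-\e(q-1)/q\le1-\e/2$. By Propositions~\ref{prop:num} and~\ref{prop:den}, the logarithm of the ratio is at most
\[
m\Big(-\frac\e2+\frac\e8+\kappa\Big(1+11\ln\frac{136}{\e^2}\Big)\Big).
\]
Now $1+11\ln(136/\e^2)\le56+22\ln(1/\e)\le56/\e$, and $56\kappa/\e\le\e/8$. The logarithm is thus at most $-\e m/4$, and we conclude by~\eqref{eq:m}.
\end{IEEEproof}

Applying this to every history of a protocol yields the general converse.

\begin{theorem}
\label{thm:converse}
Let $\ket\psi$ be a state of one qudit with $|\bra\psi P\ket\psi|\le\theta_0$ for every nontrivial Pauli operator $P$. Let $\e,\delta\in(0,1)$, and suppose that
\begin{equation}
\label{eq:alpha}
\alpha=\frac1{\ln q}\,\ln\frac{\e^2}{450\,(\theta_0+2q^{-1/2})}
\end{equation}
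is positive. If $(1-\delta)k\ge(1-\alpha)n$, then on input $\rho_\e^{\otimes n}$ every $(n,k)$ stabilizer protocol has error per output
\begin{equation}
\label{eq:floor}
\eta\ge\Big(\frac{\e\delta}{8+4\ln q}\Big)^2 .
\end{equation}
In particular, no rate above $1-\alpha$ is achievable, even with postselection.
\end{theorem}

\begin{IEEEproof}
We first check~\eqref{eq:assume} for $\rho=\rho_\e$ and $\theta=\theta_0+2q^{-1/2}$. The first two conditions are clear. Write $\sqrt{\rho_\e}=a\psi+bI$, where $b=\sqrt{\e/q}$, $a\ge0$, and $a+b\le1$. Then
\[
\|\sqrt{\rho_\e}\,P\sqrt{\rho_\e}\,\|\le a^2\theta_0+2ab+b^2\le\theta_0+2b\le\theta .
\]
Note also that $\alpha\le1/2$, and that $\alpha>0$ forces $\theta_0\le1/2$ and $\ln q\ge1$.

The output is a mixture of the normalized states $\sigma^K\propto K\rho_\e^{\otimes n}K^\dagger$, and $\eta$ is the corresponding average of their errors $\eta_K$. It suffices to prove~\eqref{eq:floor} for each $\eta_K$. Let $K$ have rank $q^\ell$, where $\ell$ need not be an integer. The groups $S$ and $S'$ of the projectors in~\eqref{eq:kraus} then have orders $q^{n-\ell}$ and $q^{k-\ell}$.

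First suppose that $\ell\ge(1-\delta/2)k$. By Proposition~\ref{prop:purity},
\[
H(\sigma^K)\ge-\ln\|\sigma^K\|\ge\frac\e4\Big(n-\frac{n-\ell}\alpha\Big)=\frac\e4\cdot\frac{\ell-(1-\alpha)n}\alpha\ge\frac{\e\delta k}4 .
\]
A state of one qudit with fidelity $1-x$ to a pure state has entropy at most $h(x)+x\ln q\le(2+\ln q)\sqrt x$, where $h$ is the binary entropy function. By subadditivity and concavity, $H(\sigma^K)\le k(2+\ln q)\sqrt{\eta_K}$. The two inequalities give~\eqref{eq:floor}.

Next suppose that $\ell<(1-\delta/2)k$. Then $\sigma^K$ is supported on the range of $\Pi'$, and $|S'|\ge q^{\delta k/2}$. Claim~\ref{claim:code} in Appendix~B gives $\eta_K\ge\delta/(20\ln(100q/\delta))$. This implies~\eqref{eq:floor}, because $20\delta\ln(100q/\delta)\le20(5+\ln q)\le(8+4\ln q)^2$.
\end{IEEEproof}

\begin{remark}
The proof never compares different histories, and the constant $c$ in~\eqref{eq:kraus} plays no role. This is why adaptivity and postselection do not help. The bound~\eqref{eq:floor} holds at every block length.
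\end{remark}

\begin{remark}
\label{rem:toffoli}
Theorem~\ref{thm:converse} holds in every characteristic. For instance, the Toffoli state $r^{-3/2}\sum_{x,y,z\in\mathbb F_r}\chi(xyz)\ket{x,y,z}$, with $\chi$ now the character of $\mathbb F_r$, can be regarded as a qudit of dimension $q=r^3$ with $\theta_0=1/r$. When $r$ is a power of two, it is a state of qubits. Under depolarization of the whole register, its distillation rate is at most $2/3+o(1)$ as $r\to\infty$, for every fixed $\e$.
\end{remark}

\section{The Optimal Rate for the Cubic Phase State}
\label{sec:cubic}

\subsection{Algebraic Geometry Protocols}

The length of the code in Example~\ref{ex:rs} is limited by $q$. To let $n\to\infty$ over a fixed field, we replace polynomials by functions on a curve, as in~\cite{WHY,GG,Nguyen,Prakash}. We use two published facts. First, by a theorem of Serre~\cite{Serre} (see also~\cite{NX}), there is an absolute constant $c_0$ such that, for every $q$, there are function fields over $\Fq$ with $N+1$ rational places and genus $g\le c_0N/\ln q$, for arbitrarily large $N$. Second, let $Q$ be a rational place, and let $\Lc(aQ)$ be the space of functions with a pole of order at most $a$ at $Q$ and no other pole. A nonzero function in $\Lc(aQ)$ has at most $a$ zeros. By the Riemann--Roch theorem, the values of a function in $\Lc(aQ)$ at any $a-2g+1$ other rational places can be prescribed~\cite{Stichtenoth}.

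\begin{proposition}
\label{prop:ag}
Let $\gamma=c_0/\ln q$ and $\tau>0$, and suppose that $3\tau+9\gamma<1$. There is a sequence of $(n,k,t)$ cubic codes with $n\to\infty$, $t\ge\tau n$, and
\[
\liminf\frac kn\ge\frac{1-3\tau-9\gamma}2 .
\]
\end{proposition}

\begin{IEEEproof}
Take a function field as above, with rational places $Q,Q_1,\ldots,Q_N$, and let $a=\lfloor(N-2)/3\rfloor$. The evaluations of $\Lc(3aQ)$ at $Q_1,\ldots,Q_N$ form a code with no word of weight one. Hence no coordinate vanishes identically on the dual code, and by averaging, some dual word $(c_1,\ldots,c_N)$ has weight $N'\ge(1-1/q)N\ge4N/5$. Reorder the places so that its support is $[1:N']$. Then
\begin{equation}
\label{eq:residue}
\sum_{i=1}^{N'}c_if(Q_i)^3=0,\quad f\in\Lc(aQ).
\end{equation}
For large $N$, define the positive integers
\[
k=\Big\lfloor\frac{a-2g-\tau N'}{1-\tau}\Big\rfloor,\qquad n=N'-k,\qquad t=a-2g+1-k .
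\]
They satisfy $t\ge\tau n$ and $n\ge N'-a>a$. For $f\in\Lc(aQ)$, put
\[
x=\big(c_i^{1/3}f(Q_i)\big)_{i=1}^n,\qquad Lx=\big(-c_i^{1/3}f(Q_i)\big)_{i=n+1}^{N'}.
\]
Since $n>a$, the word $x$ determines $f$, so $L$ is well defined. Equation~\eqref{eq:residue} gives~\eqref{eq:cubic}. Any $k+t$ values of $f$ can be prescribed, so we obtain an $(n,k,t)$ cubic code as in Example~\ref{ex:rs}. Finally,
\[
\frac kn=\frac{a-2g-\tau N'}{N'-a+2g}-o(1)\ge\frac{1-3\tau-6\gamma}{2+6\gamma}-o(1)\ge\frac{1-3\tau-9\gamma}2-o(1),
\]
which completes the proof.
\end{IEEEproof}

\subsection{Matching Bounds}

These codes meet the converse of Section~\ref{sec:converse}, which gives the main result of the paper.

\begin{theorem}
\label{thm:main}
Let $q$ range over the odd prime powers with $q\equiv2\pmod3$, and let $\e\in(0,1)$. If $\sqrt q>1350/\e^2$, then
\begin{equation}
\label{eq:main}
\frac{1-3\e}2-O\Big(\frac1{\ln q}\Big)\le D(q,\e)\le D^+(q,\e)\le\frac12+\frac{\ln(1350/\e^2)}{\ln q}.
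\end{equation}
For every fixed $\e$,
\begin{equation}
\label{eq:post}
\lim_{q\to\infty}D^+(q,\e)=\frac12
\end{equation}
and
\begin{equation}
\label{eq:det}
\frac{1-3\e}2\le\liminf_{q\to\infty}D(q,\e)\le\limsup_{q\to\infty}D(q,\e)\le\frac{1-\e}2 .
\end{equation}
Moreover, if $q\to\infty$ and $\e\to0$ with $\ln(1/\e)=o(\ln q)$, then the optimal overhead $1/D(q,\e)$ tends to $2$.
\end{theorem}

\begin{IEEEproof}
The upper bound in~\eqref{eq:main} is Theorem~\ref{thm:converse} with $\theta_0=q^{-1/2}$, which is allowed by~\eqref{eq:gauss}.

For the lower bound, apply Proposition~\ref{prop:ag} with $\tau=\e+3/\ln q$. (If $3\tau+9\gamma\ge1$, the bound is trivial.) Run the protocol of Proposition~\ref{prop:protocol}, find a vector $\hat e$ of least weight with the reported syndrome, and apply $Z^{-\varphi(\hat e)}$. By Claim~\ref{claim:decode} in Appendix~C, $\hat e=e$ with probability tending to one, and in that case the output is exactly $\ket M^{\otimes k}$. This proves~\eqref{eq:main}, and with it the first inequality in~\eqref{eq:det} and the last assertion of the theorem.

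For~\eqref{eq:post}, take $\tau=(1-\ln(1-\e))/\ln q$ and accept only the zero syndrome. The input is clean with probability at least $(1-\e)^n$. By Claim~\ref{claim:decode}, a nonzero error is accepted with probability at most $q^{-t}\le e^{-n}(1-\e)^n$. The error conditioned on acceptance therefore tends to zero, and $D^+(q,\e)\ge(1-3\tau-9\gamma)/2$. As $q\to\infty$, this tends to $1/2$.

It remains to prove the last inequality in~\eqref{eq:det}. Fix $\e'\in(0,\e)$ and let $\xi=(1-\e)/(1-\e')$, so that $\rho_\e=\xi\rho_{\e'}+(1-\xi)I/q$. Let $q$ be so large that the number $\alpha'$ defined by~\eqref{eq:alpha} for $\e'$ is positive. The input $\rho_\e^{\otimes n}$ consists of $\rho_{\e'}$ on a random set of positions, of size $(\xi+o(1))n$ with probability tending to one, and $I/q$ elsewhere. Since $I/q$ can be prepared by stabilizer operations, fixing this set leaves a stabilizer protocol on the copies of $\rho_{\e'}$. If the protocol always accepts, its error is the average of the errors of these smaller protocols. At a rate above $\xi(1-\alpha')$, Theorem~\ref{thm:converse} keeps that average bounded away from zero. Hence $D(q,\e)\le\xi(1-\alpha')$. Letting $q\to\infty$ and then $\e'\to0$ gives the claim.
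\end{IEEEproof}

\begin{remark}
The protocols above have vanishing error for the whole output block, whereas the converse assumes only a vanishing error per output. Theorem~\ref{thm:main} thus holds under either criterion.
\end{remark}

\begin{remark}
Suppose that an additive magic monotone $E$ has $E(M)$ of order $\ln q$ and is asymptotically continuous, so that $E(M)-E(\rho_\e)=O(\e\ln q+1)$. The resulting bound $E(\rho_\e)/E(M)$ on the rate is at least $1-O(\e+1/\ln q)$. No such monotone can therefore give~\eqref{eq:intro}.
\end{remark}

\section{Short Blocks}
\label{sec:short}

When the field is very large compared with the block length, the argument of Section~\ref{sec:converse} can be run without any loss, and Example~\ref{ex:rs} turns out to be exactly optimal. We say that an $(n,k)$ protocol \emph{detects $t$ errors}, where $1\le t\le n$, if it accepts $\ket M^{\otimes n}$ with positive probability and then returns $\ket M^{\otimes k}$, and it always rejects $Z^e\ket M^{\otimes n}$ when $1\le\wt(e)\le t$. The following result is a counterpart, for arbitrary protocols, of the bounds for codes in~\cite{NH,Prakash}.

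\begin{theorem}
\label{thm:short}
Let $k,t\ge1$, and let $q>4^{n+1}$ be a prime with $q\equiv2\pmod3$. An $(n,k)$ stabilizer protocol that detects $t$ errors has
\[
n\ge2k+3t-1,
\]
and there is such a protocol when equality holds.
\end{theorem}

\begin{IEEEproof}
Existence was shown in Example~\ref{ex:rs}. For the bound, take an accepting history with $K\ket M^{\otimes n}\ne0$, and let $\Pi$ and $\Pi'$ be as in~\eqref{eq:kraus}. The range of $\Pi'$ contains $\ket M^{\otimes k}$, which by~\eqref{eq:gauss} is fixed by no nontrivial Pauli operator. Hence $\Pi'=I$ and $|S|=q^{n-k}$. For $\Tc\subseteq[1:n]$, define
\[
d(\Tc)=\log_q|S_\Tc|,\qquad\phi(\Tc)=d(\Tc)-\frac{|\Tc|}2,\qquad\Gamma(\Tc)=\sum_{s\in S_\Tc}\tr(sM^{\otimes n}).
\]
Since $q$ is prime, $d$ and $2\phi$ take integer values. The number $\Gamma(\Tc)/|S|\ge0$ is the probability of $\Pi$ when the inputs in $\Tc$ are clean and the others are $I/q$. Because the protocol detects $t$ errors,
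\begin{equation}
\label{eq:detect}
\Gamma(\Tc)=q^{|\Tc|-n}\,\Gamma([1:n])>0\quad\text{if }|\Tc|\ge n-t .
\end{equation}
For $\Ac\subseteq\Tc$, split $S_\Tc$ into cosets of $S_\Ac$ as in~\eqref{eq:decomp}. A coset whose support outside $\Ac$ is $\Bc\setminus\Ac$, where $\Ac\subseteq\Bc\subseteq\Tc$, contributes at most $\Gamma(\Ac)q^{-|\Bc\setminus\Ac|/2}$ in modulus to $\Gamma(\Tc)$. There are at most $q^{d(\Bc)-d(\Ac)}$ such cosets. Thus
\begin{equation}
\label{eq:compare}
|\Gamma(\Tc)-\Gamma(\Ac)|\le\Gamma(\Ac)\sum_{\Ac\subsetneq\Bc\subseteq\Tc}q^{\phi(\Bc)-\phi(\Ac)}.
\end{equation}

Fix $\Tc$ with $|\Tc|\ge n-t+1$ and $j\in\Tc$, and write $\Tc'=\Tc\setminus\{j\}$. Let $\Ac$ be a largest maximizer of $\phi$ among the subsets of $\Tc'$. When~\eqref{eq:compare} is applied to $\Tc'$, every exponent is at most $-1/2$, so
\[
\Gamma(\Tc')\ge(1-2^nq^{-1/2})\Gamma(\Ac)\ge\Gamma(\Ac)/2 .
\]
If $\phi(\Bc)\le\phi(\Ac)+1/2$ for every $\Bc\subseteq\Tc$, then~\eqref{eq:compare} would give
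\[
\Gamma(\Tc)\le2^n\sqrt q\,\Gamma(\Ac)\le2^{n+1}\sqrt q\,\Gamma(\Tc')<q\,\Gamma(\Tc'),
\]
contrary to~\eqref{eq:detect}. Hence
\[
\max_{\Bc\subseteq\Tc}\phi(\Bc)\ge1+\max_{\Bc\subseteq\Tc\setminus\{j\}}\phi(\Bc).
\]
This holds for every $j\in\Tc$, so the maximum on the left is attained at $\Tc$ itself. Taking $\Bc=\emptyset$ on the right gives $d(\Tc)\ge|\Tc|/2+1$. Taking $\Bc=\Tc\setminus\{j\}$ gives $d(\Tc)-d(\Tc\setminus\{j\})\ge3/2$, and this difference, being an integer, is at least $2$. Removing $t-1$ positions from $[1:n]$ one at a time, we obtain
\[
n-k=d([1:n])\ge2(t-1)+\frac{n-t+1}2+1,
\]
which rearranges to the stated bound.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:conc}

For the cubic phase state in large dimension, removing even weak noise costs half of the inputs, and protocols built on Reed--Solomon and algebraic geometry codes pay no more than that. The reason is a property of stabilizer projections and does not depend on transversal gates: a projection can purify only those positions on which its stabilizer group is dense, and the required density is set by the largest Pauli expectation of the input.

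Several cases of the question in~\cite{WHY} are not settled here. Our converse is nontrivial only when $q$ exceeds a fixed power of $1/\e$, with a large constant, so it does not determine the rate in any fixed dimension. Without postselection, the coefficient of $\e$ in~\eqref{eq:det} is known only to lie between $1/2$ and $3/2$. For the Toffoli state, we do not know whether the bound $2/3$ of Remark~\ref{rem:toffoli} can be lowered to $1/2$.

\section*{Appendix A}

The following is a minimum modulus estimate of a classical type (see~\cite{Levin}). We prove it with explicit constants.

\begin{claim}
\label{claim:modulus}
Let $x\ge0$, and let $f$ be a polynomial with $f(0)=1$ and $|f(z)|\le e^{x|z|}$ for all $z\in\mathbb C$. For every $\Delta\in(0,1)$,
\[
\max_{1-\Delta\le z\le1}|f(z)|\ge(\Delta/17)^{11x}.
\]
\end{claim}

\begin{IEEEproof}
Let $\nu(r)$ be the number of zeros of modulus at most $r$, counted with multiplicity. By Jensen's formula,
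\[
\nu(r)\le\int_0^{er}\frac{\nu(s)}s\,ds\le exr .
\]
In particular, $\nu(2)\le2ex$, and the zeros $\zeta$ with $|\zeta|>2$ satisfy
\[
\sum_{|\zeta|>2}|\zeta|^{-2}\le\int_2^\infty\frac{2\nu(r)}{r^3}\,dr\le ex .
\]
We average the logarithm of $|f(z)f(-z)|=\prod_\zeta|1-z^2/\zeta^2|$ over $z\in[1-\Delta,1]$. A zero with $|\zeta|>2$ contributes at least $\ln(1-|\zeta|^{-2})\ge-\frac43|\zeta|^{-2}$. For $|\zeta|\le2$, we have $|1-z^2/\zeta^2|\ge|z-\zeta||z+\zeta|/4$. The average of $\ln|z\pm\zeta|$ over an interval of length $\Delta$ is at least $\ln(\Delta/(2e))$, its value when the singularity is at the midpoint. Such a zero therefore contributes at least $-2\ln(4e/\Delta)$. Since $\ln|f(-z)|\le x$ on the interval, the average of $\ln|f(z)|$ is at least
\[
-x-\frac{4e}3x-4ex\ln\frac{4e}\Delta\ge-11x\ln\frac{17}\Delta .
\]
The maximum is no smaller than the average.
\end{IEEEproof}

\section*{Appendix B}

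Histories whose output lies in a proper stabilizer code are handled by an overlap bound. A step of the same kind appears in~\cite{Li}.

\begin{claim}
\label{claim:code}
Suppose that $|\bra\psi P\ket\psi|\le1/2$ for every nontrivial Pauli operator $P$. Let $\delta\in(0,1)$, and let $S'$ be a stabilizer group on $k$ qudits with $|S'|\ge q^{\delta k/2}$ and projector $\Pi'$. Every state $\sigma$ with $\tr(\Pi'\sigma)=1$ has error per output
\[
\eta\ge\frac\delta{20\ln(100q/\delta)} .
\]
\end{claim}

\begin{IEEEproof}
Let $\lambda=\delta/100$ and $\omega=(1-\lambda)\psi+\lambda I/q$. Then $\tr(\Pi'\omega^{\otimes k})\le\mathsf E[2^{-\wt(s)}]$, where $s$ is uniform in $S'$ and $\wt(s)$ is the size of its support. Reveal the labels $(a_j,b_j)$ of $s$ one at a time. Given the earlier labels, the $j$th label is uniform on a coset of a fixed additive subgroup $V_j\subseteq\Fq^2$, and $\prod_j|V_j|=|S'|$. Since $|V_j|\le q^2$, at least $\delta k/4$ of these subgroups are nontrivial. At each such position, the label is nonzero with conditional probability at least $1/2$. Hence
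\[
\tr(\Pi'\omega^{\otimes k})\le(3/4)^{\delta k/4}\le e^{-0.07\delta k}.
\]
By data processing under the measurement $\{\Pi',I-\Pi'\}$, the relative entropy of $\sigma$ with respect to $\omega^{\otimes k}$ is at least $0.07\delta k$. It is also at most
\[
-\tr(\sigma\ln\omega^{\otimes k})\le k\Big(\ln\frac1{1-\lambda}+\eta\ln\frac q\lambda\Big)\le k\Big(0.02\delta+\eta\ln\frac{100q}\delta\Big).
\]
Comparing the two bounds proves the claim.
\end{IEEEproof}

\section*{Appendix C}

\begin{claim}
\label{claim:decode}
Let $\Jc$ and $e$ be the random set and error of Section~\ref{sec:model}, and suppose that $\Cc_0^\perp$ has no nonzero word of weight at most $t$. Then $e$ is a nonzero word of $\Cc_0^\perp$ with probability at most $q^{-t}$. If $t\ge(\e+3/\ln q)n$, then $e$ is the unique vector of least weight in $e+\Cc_0^\perp$ with probability tending to one as $n\to\infty$.
\end{claim}

\begin{IEEEproof}
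By the Singleton bound, at most $q^{|\Tc|-t}$ nonzero words of $\Cc_0^\perp$ are supported in a given set $\Tc$. Conditioned on $\Jc$, the error is uniform on $q^{|\Jc|}$ vectors, which proves the first statement.

For the second, let $w=(\e+1/\ln q)n$. By the law of large numbers, $|\Jc|\le w$ with probability tending to one. Fix such a $\Jc$. If $e$ is not the unique vector of least weight, there are a set $\Jc'$ with $|\Jc'|\le w$ and a nonzero $c\in\Cc_0^\perp$ such that $e+c$ is supported in $\Jc'$. This $c$ is supported in $\Jc\cup\Jc'$ and equals $-e$ on $\Jc\setminus\Jc'$. For a fixed $\Jc'$, the probability that such a $c$ exists is at most
\[
q^{|\Jc\cup\Jc'|-t}\,q^{-|\Jc\setminus\Jc'|}=q^{|\Jc'|-t}\le q^{w-t}\le\exp(-2n).
\]
A union bound over the at most $2^n$ sets $\Jc'$ completes the proof.
\end{IEEEproof}

\end{document}
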